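\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}

\def\bQ{{\mathbf{Q}}} \def\bZ{{\mathbf{Z}}}
\def\bF{{\mathbf{F}}} \def\bC{{\mathbf{C}}}
\def\cM{{\mathcal M}} \def\cD{{\mathcal D}}
\def\cA{{\mathcal A}} \def\cB{{\mathcal B}}
\def\cH{{\mathcal H}}
\def\rB{{\mathrm B}} \def\rR{{\mathrm R}} \def\rH{{\mathrm H}}
\def\rL{{\mathrm L}} \def\rE{{\mathrm E}}
\def\id{{\mathrm{id}}}
\def\an{{\mathrm{an}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Integral cohomology of the stack of genus one curves]
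 {The integral cohomology ring of the stack of genus one curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the cohomology ring of the stack $\cM_1$ over $\bC$, with coefficients in $\bZ$ or in any other commutative ring, is the cohomology ring of $\SL_2\bZ$ acting on polynomials in two variables. Taelman had proved this additively after inverting $2$. The underlying formality statement holds for tori of dimension $d$ if and only if $(d-1)!$ is invertible in the coefficients. Its additive version holds over $\bZ$ if and only if $d\leq 3$.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{The integral cohomology of $\cM_1$}

Let $\cM_1$ be the stack of complex curves of genus one, and let $A$ be a commutative ring. The Jacobian map $J\colon \cM_1\to\cM_{1,1}$ has a Leray spectral sequence
\begin{equation}\label{eq:leray}
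 E_2^{p,2k}=\rH^p(\SL_2\bZ,\,\Sym^k(A^2))\Longrightarrow \rH^{p+2k}(\cM_1^\an,A)
\end{equation}
whose odd rows vanish. Taelman \cite{Taelman} proved that for $A=\bZ[\frac12]$ the abutment is the direct sum of the $E_2$-terms. For $A=\bZ$ he obtained the same conclusion in degrees at most $9$, using the mod $2$ cohomology computed by Furusawa, Tezuka and Yagita \cite{FTY}, and he left open what happens in higher degree. Our first result settles this, and also determines the products.

\begin{theorem}\label{thm:one}
For every commutative ring $A$ the spectral sequence \eqref{eq:leray} degenerates at $E_2$, and there is an isomorphism of graded $A$-algebras
\[
 \rH^\bullet(\cM_1^\an,A)\;\cong\;\bigoplus_{p,k}\rH^p(\SL_2\bZ,\,\Sym^k(A^2)),
\]
where the summand indexed by $(p,k)$ has degree $p+2k$.
\end{theorem}

For $A=\bZ$ all the groups on the right are known, by the work of Callegaro, Cohen and Salvetti \cite{CCS}. So Theorem \ref{thm:one} determines $\rH^n(\cM_1^\an,\bZ)$ for every $n$. In the first degree not covered by \cite{Taelman} it gives
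\[
 \rH^{10}(\cM_1^\an,\bZ)\cong \bZ/12\oplus\bZ/4\oplus(\bZ/2)^2 .
\]

\subsection{Tori of arbitrary dimension}

Let $\Lambda$ be a lattice of rank $d$ and $G$ a subgroup of $\Aut\Lambda$. Then $G$ acts on the torus $T=\Lambda\otimes S^1$ and on its classifying space $\rB T$. Let
\[
 \pi\colon T_{hG}\to\rB G,\qquad g\colon (\rB T)_{hG}\to\rB G
\]
be the Borel constructions. For $\Lambda=\bZ^2$ and $G=\SL_2\bZ$, the map $g$ is a topological model for $J$. We regard $\rR\pi_\ast A$ and $\rR g_\ast A$ as objects of the derived category $\cD(A[G])$, represented by the cochain algebras $C^\bullet(T,A)$ and $C^\bullet(\rB T,A)$. With $\cH=\Hom(\Lambda,A)$, their cohomology algebras are $\wedge^\bullet\cH$ and $\Sym^\bullet\cH$, generated in degree $1$ and $2$ respectively.

\begin{definition}
An object of $\cD(A[G])$ \emph{splits} if it is isomorphic to the direct sum of its shifted cohomology modules. We call $\rR g_\ast A$ \emph{formal} if $C^\bullet(\rB T,A)$ is linked to $\Sym^\bullet\cH$ by a chain of $G$-equivariant quasi-isomorphisms of augmented, non-negatively graded dg $A$-algebras.
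\end{definition}

Formality implies splitting. Taelman deduced his theorem from the fact that $\rR\pi_\ast A$ and $\rR g_\ast A$ split for $A=\bZ[\frac1{d!}]$. Under the same hypothesis on $d!$, Solomadin and Touz\'e \cite[\S3]{ST} prove a formality theorem for arbitrary diagrams of tori and of their classifying spaces; this yields Theorem \ref{thm:one} when $2$ is invertible in $A$. For group actions we find the exact condition.

\begin{theorem}\label{thm:formal}
Let $d\geq1$ and $G=\GL_d\bZ$. For a commutative ring $A$ the following are equivalent:
\begin{enumerate}
\item $(d-1)!$ is invertible in $A$;
\item $\rR\pi_\ast A$ splits;
\item $\rR g_\ast A$ is formal.
\end{enumerate}
\end{theorem}

If one forgets the products, the answer changes.

\begin{theorem}\label{thm:split}
Let $d\geq2$ and $G=\GL_d\bZ$, and let $A$ be a commutative ring.
\begin{enumerate}
\item If $\rR g_\ast A$ splits, then $(d-2)!$ is invertible in $A$.
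\item The converse holds whenever $d-1$ is not an odd prime.
\end{enumerate}
In particular, $\rR g_\ast\bZ$ splits if and only if $d\leq3$.
\end{theorem}

Thus for $d=3$ the complex $\rR g_\ast\bZ$ splits without being formal. The positive assertions in both theorems pass to all subgroups of $\GL_d\bZ$.

\begin{remark}
One case of the additive question remains open. If $p$ is an odd prime and $G=\GL_{p+1}\bZ$, then $\rR g_\ast\bZ_{(p)}$ and $\rR g_\ast\bF_p$ are not formal, but we have not been able to decide whether they split.
\end{remark}

\begin{remark}
Obstructions to splitting $\rR\pi_\ast\bZ$ were introduced by Charlap and Vasquez \cite{CV}. Adem and Pan \cite{AdemPan} showed that the spectral sequence of $\pi$ collapses for finite groups acting in rank at most two. That splitting fails in \emph{some} rank is known. Totaro \cite{Totaro} gave examples for both $\pi$ and $g$ at every prime, Langer and L\"uck \cite{LL} gave one for $\pi$ with $G=\bZ/4$ and $d=6$, and Petrov \cite{Petrov} obtained non-split complexes in characteristic $p$ from lattices of rank $2p$. What the negative parts of Theorems \ref{thm:formal} and \ref{thm:split} add is the control of the rank.
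\end{remark}

In section \ref{sec:integral} we prove Theorem \ref{thm:one}. There are two ingredients: the fundamental class of $T$ splits off without denominators, and any splitting of $\rR\pi_\ast A$ forces $\rR g_\ast A$ to be formal. In section \ref{sec:examples} we obtain non-split examples from the fixed points of an element of order $p$. Section \ref{sec:two} treats the prime $2$ in ranks three and four.

\section{Cohomology with $\bZ$-coefficients}\label{sec:integral}

\subsection{Conventions}\label{subsec:conventions}

Chains and cochains are normalized. We identify simplicial modules with their normalized complexes by the Dold--Kan correspondence. A weak equivalence between degreewise projective simplicial modules is a simplicial homotopy equivalence, and is therefore preserved by any functor applied degreewise \cite{Dold}.

The singular simplicial set $K$ of $T$ is a simplicial $\bZ[G]$-module. Its nerve is the bisimplicial set $(n,m)\mapsto K_m^n$, whose diagonal represents $\rB T$. By a \emph{model of $\rB T$} we mean a simplicial $\bZ[G]$-module, degreewise free over $\bZ$, whose only homotopy group is $\pi_2=\Lambda$. Every such model is linked to the diagonal of the nerve by equivariant weak equivalences.

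A splitting can always be chosen to induce the identity on cohomology, and hence direct summands of split complexes split. For $X=T$ or $\rB T$ the integral homology groups of $X$ are free of finite rank. So $C_\bullet(X,A)$ and $C^\bullet(X,A)$ are dual to each other in $\cD(A[G])$, and one splits if and only if the other does. Their splitting is inherited by $A$-algebras, by subgroups of $G$, and by equivariant direct summands of $\Lambda$. Consequently, a single non-split example of rank $d$ over a residue field of $A$ rules out a splitting over $A$ for $\GL_{d'}\bZ$, for every $d'\geq d$.

\subsection{A splitting result for tori}

\begin{lemma}\label{lemma:projections}
For every $k$ there is a morphism $C_\bullet(T,\bZ)\to(\wedge^k\Lambda)[k]$ in $\cD(\bZ[G])$ inducing multiplication by $k!$ on $\rH_k(T,\bZ)=\wedge^k\Lambda$. For $k=d$ there is one inducing the identity.
\end{lemma}

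\begin{proof}
The origin of $T$ is fixed, so the reduced chains are an equivariant direct summand of $C_\bullet(T,\bZ)$. Truncating them gives a morphism $C_\bullet(T,\bZ)\to\Lambda[1]$. Using the iterated diagonal we form
\[
 C_\bullet(T,\bZ)\longrightarrow C_\bullet(T,\bZ)^{\otimes k}\longrightarrow \Lambda^{\otimes k}[k]\longrightarrow(\wedge^k\Lambda)[k].
\]
On $\rH_k$ the first two arrows induce, up to sign, the antisymmetrization map $\wedge^k\Lambda\to\Lambda^{\otimes k}$. This proves the first claim, which is the construction used in \cite{Taelman}.

For the second, consider the equivariant map $C_\bullet(T,\bZ)\to C_\bullet(T,T\setminus\{0\};\bZ)$. As $T$ is a closed connected orientable $d$-manifold, the target has homology only in degree $d$, and the map is an isomorphism on $\rH_d$.
\end{proof}

Adding up these morphisms for $0\leq k\leq d$, we obtain:

\begin{proposition}\label{prop:torus}
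If $(d-1)!$ is invertible in $A$, then $\rR\pi_\ast A$ splits. \qed
\end{proposition}

\subsection{Formality for classifying spaces of tori}

The splitting just constructed has no evident compatibility with the group law of $T$, so we cannot insert it in the simplicial space $T^\bullet$. Instead we keep only its degree one part, and regenerate the rest multiplicatively. This device is familiar from the work of Deligne and Illusie \cite{DI}. Applied to the simplicial group ring of $T$, it introduces no denominators.

\begin{proposition}\label{prop:formal}
For any $\Lambda$, $G$ and $A$, the complex $\rR\pi_\ast A$ splits if and only if $\rR g_\ast A$ is formal.
\end{proposition}

\begin{proof}
Assume that $\rR\pi_\ast A$ splits, and write $\Lambda_A=\Lambda\otimes A$. The group ring $A[K]$ is an augmented simplicial commutative $A$-algebra with an action of $G$. Its homotopy ring is the Pontryagin ring $\rH_\bullet(T,A)=\wedge^\bullet\Lambda_A$, and its augmentation ideal $I$ is the complex of reduced chains.

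\emph{Step 1: a graded replacement for $A[K]$.} The splitting gives a morphism $\Lambda_A[1]\to I$ in $\cD(A[G])$ inducing the identity on $\rH_1$. Let $P$ be the simplicial module corresponding to a projective resolution of $\Lambda_A$ over $A[G]$, shifted by one. The morphism is represented by a simplicial $A[G]$-linear map $P\to I$, which extends to an equivariant map of augmented simplicial algebras
\[
 f\colon S:=\bigoplus_k\Sym_A^kP\longrightarrow A[K].
\]
If we forget $G$, then $P$ is homotopy equivalent to the nerve $m\mapsto\Lambda_A^{\oplus m}$. Hence $S$ is homotopy equivalent to the bar construction on the polynomial ring $\Sym\Lambda_A$, and
\[
 \pi_\bullet S=\Tor^{\Sym\Lambda_A}_\bullet(A,A)=\wedge^\bullet\Lambda_A
\]
as rings. Here $\wedge^k\Lambda_A$ lies in degree $k$ and comes from the summand $\Sym^k P$, which we call the part of \emph{weight} $k$. The map $f$ induces a homomorphism of exterior algebras that is the identity on generators. So $f$ is a weak equivalence.

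\emph{Step 2: the bar construction.} Let $S'$ be an augmented simplicial $A$-algebra that is degreewise projective over $A$. Denote by $\cB(S')$ the normalized total complex of the bisimplicial module $(n,m)\mapsto (S'_m)^{\otimes n}$, with the bar construction in the direction of $n$. It is a coaugmented dg coalgebra, functorially in $S'$. The coproduct is deconcatenation in the direction of $n$, followed by the Alexander--Whitney map in the direction of $m$.

For $S'=A[K]$ this is the total chain complex of the nerve of $K$. The shuffle map is an equivariant quasi-isomorphism
\[
 \cB(A[K])\longrightarrow C_\bullet(\rB T,A)
\]
to the chains on the diagonal. It respects coproducts: by naturality this can be checked on a product of two simplices, where it is \cite[17.6]{EM}. Since every tensor power of $f$ is a weak equivalence, $\cB(S)\to\cB(A[K])$ is a quasi-isomorphism too. These complexes are bounded below and projective over $A$. We may therefore dualize, and obtain an equivariant quasi-isomorphism of augmented dg algebras
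\[
 C^\bullet(\rB T,A)\longrightarrow D:=\Hom_A(\cB(S),A).
\]

\emph{Step 3: weights.} The weight grading of $S$ induces a decomposition $\cB(S)=\bigoplus_k\cB_k$, compatible with the differential, the coproduct and the action of $G$. Filtering by $n$ gives a spectral sequence that respects weights, converges to the homology of $\cB(S)$, and has second page $\Tor_n^{\wedge^\bullet\Lambda_A}(A,A)$. By the Koszul resolution this module is free, of weight $n$ and internal degree $n$. It follows that the homology of $\cB_k$ is free and concentrated in degree $2k$. So $D_k:=\Hom_A(\cB_k,A)$ has cohomology only in degree $2k$.

Now $D=\prod_kD_k$ and $D_kD_l\subset D_{k+l}$. Hence the inclusion and the projection
\[
 D\longleftarrow\bigoplus_k\tau^{\leq2k}D_k\longrightarrow\bigoplus_k\rH^{2k}(D_k)[-2k]
\]
are equivariant quasi-isomorphisms of augmented dg algebras. The right-hand side is the cohomology algebra of $D$, which is $\Sym^\bullet\cH$ by Step 2. Thus $\rR g_\ast A$ is formal.

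\smallskip
For the converse, we attach to an augmented dg algebra $D$ with $G$-action the complex $A\otimes_D^\rL A$. Computed with a functorial semi-free resolution, it is an object of $\cD(A[G])$, and equivariant quasi-isomorphisms of augmented algebras induce isomorphisms between these objects. For $D=\Sym^\bullet\cH$ the Koszul resolution is equivariant, and gives $\bigoplus_k(\wedge^k\cH)[-k]$. For $D=C^\bullet(\rB T,A)$ we have equivariant maps
\[
 A\otimes_D^\rL A\longleftarrow A\otimes_D^\rL C^\bullet(\rE T,A)\longrightarrow C^\bullet(T,A).
\]
The first is a quasi-isomorphism since $\rE T$ is contractible. The second is one by the Eilenberg--Moore theorem \cite{EM} for the fibration $T\to\rE T\to\rB T$, whose base is simply connected. (All three spaces have free homology of finite type, so the case of general $A$ follows from the case $A=\bZ$ by base change.) Hence formality of $\rR g_\ast A$ implies that $\rR\pi_\ast A$ splits.
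\end{proof}

\subsection{The cohomology ring of $\cM_1$}

\begin{corollary}\label{cor:ring}
If $(d-1)!$ is invertible in $A$, then for every $G\subset\Aut\Lambda$ the Leray spectral sequence of $g$ degenerates at $E_2$, and
\[
 \rH^\bullet((\rB T)_{hG},A)\cong\bigoplus_{p,k}\rH^p(G,\,\Sym^k\cH)
\]
as graded $A$-algebras.
\end{corollary}

\begin{proof}
The left-hand side is the cohomology of the dg algebra $C^\bullet(G,D)$ of group cochains with values in $D=C^\bullet(\rB T,A)$. The Leray spectral sequence is that of this double complex. Both the cohomology ring and the spectral sequence from $E_2$ on are invariant under equivariant quasi-isomorphisms of non-negatively graded dg algebras $D$. By Propositions \ref{prop:torus} and \ref{prop:formal} we may therefore replace $D$ by $\Sym^\bullet\cH$, with zero differential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
By \cite[\S2 and \S3.3]{Taelman}, the map $J$ identifies $\cM_1$ with the classifying stack of the universal elliptic curve over $\cM_{1,1}$, and $J^\an$ has the homotopy type of $g$ for $\Lambda=\bZ^2$ and $G=\SL_2\bZ$. The standard representation of $\SL_2\bZ$ is self-dual, so $\cH\cong A^2$. For $d=2$ the hypothesis of Corollary \ref{cor:ring} is empty.
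\end{proof}

Other subgroups of $\SL_2\bZ$ give the same result for genus one curves with a level structure on the Jacobian.

\section{Two non-split examples}\label{sec:examples}

Throughout this section $F$ is a field of characteristic $p$, and $Q$ is a cyclic group of order $p$. Let $W=\bZ[Q]$ be the regular representation, and $N\in W$ the sum of the group elements. Cohomology has coefficients in $F$. In both examples $G$ is the product of $Q$ and a second group, and we study the action of the second group on $Q$-equivariant cohomology.

\subsection{A torus of dimension $p+1$}

\begin{proposition}\label{prop:p-plus-one}
Let $\Lambda=\bZ e\oplus W$, with $Q$ fixing $e$. Let $\gamma$ be the automorphism of $\Lambda$ that fixes $W$ pointwise and sends $e$ to $e+N$. For $G=Q\times\langle\gamma\rangle$ the complex $\rR\pi_\ast F$ does not split.
\end{proposition}

\begin{proof}
Fix $n>p+1$. The group $Q$ acts freely on $T\setminus T^Q$, so the equivariant cohomology of the pair $(T,T^Q)$ vanishes in degrees above $\dim T=p+1$. Restriction is therefore a $\gamma$-equivariant isomorphism
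\[
 \rH^n_Q(T)\cong\bigoplus_i\rH^{n-i}(Q)\otimes\rH^i(T^Q).
\]
The fixed locus $T^Q$ is the two-dimensional torus with lattice $\bZ e\oplus\bZ N$. So $\gamma$ acts non-trivially on $\rH^1(T^Q)$, and hence on $\rH^n_Q(T)$.

A splitting would give a second $\gamma$-equivariant isomorphism
\[
 \rH^n_Q(T)\cong\bigoplus_{i=0}^{p+1}\rH^{n-i}(Q,\,\Hom(\wedge^i\Lambda,F)).
\]
We show that $\gamma$ acts trivially on the right-hand side. On $\wedge^i\Lambda$ the endomorphism $\gamma-1$ vanishes for $i=0$ and $i=p+1$. For $1\leq i\leq p$ it factors $Q$-equivariantly as
\[
 \wedge^i\Lambda\longrightarrow\wedge^{i-1}W\xrightarrow{\,N\wedge-\,}\wedge^iW\longrightarrow\wedge^i\Lambda.
\]
For $0<j<p$ the group $Q$ permutes its own $j$-element subsets freely, so $\wedge^jW$ is a free $\bZ[Q]$-module. At least one of $i-1$ and $i$ is such a $j$. Hence $\gamma-1$ induces zero on the cohomology of $Q$ in positive degrees, a contradiction.
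\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formal}]
Proposition \ref{prop:torus} shows that (1) implies (2), and Proposition \ref{prop:formal} that (2) and (3) are equivalent. If (1) fails, then $A$ has a residue field of characteristic $p\leq d-1$. So (2) fails, by Proposition \ref{prop:p-plus-one} and \S\ref{subsec:conventions}.
\end{proof}

\subsection{The classifying space of a torus of dimension $p+2$}

Let $U=\bZ^2$ with trivial action of $Q$, and let $\Lambda=U\oplus W$. For $\xi\in\Hom(U,\bZ)$ let $\gamma_\xi$ be the automorphism of $\Lambda$ that fixes $W$ pointwise and sends $u\in U$ to $u+\xi(u)N$. Let $G_0$ be the group generated by the $\gamma_\xi$ and by $\SL(U)$. It commutes with $Q$.

\begin{proposition}\label{prop:p-plus-two}
Assume that $p$ is odd. For $G=Q\times G_0$ the complex $\rR g_\ast F$ does not split.
\end{proposition}

\begin{proof}
Put $U^\ast=\Hom(U,F)$ and $W^\ast=\Hom(W,F)$, so that $\cH=U^\ast\oplus W^\ast$. Let $x_1,\ldots,x_p$ be the basis of $W^\ast$ dual to the group elements. The fixed locus $T^Q$ is the torus with lattice $U\oplus\bZ N$, and $\rH^2(\rB T^Q)=U^\ast\oplus Fz$, where $z$ is the common restriction of the $x_i$. We have
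\[
 \gamma_\xi^\ast x_i=x_i+\xi,\qquad\gamma_\xi^\ast z=z+\xi,
\]
and $\gamma_\xi^\ast$ is the identity on $U^\ast$. Let $t\in\rH^2(Q)$ be the Chern class of a non-trivial character. Let
\[
 \rho\colon\rH^{2p}_Q(\rB T)\longrightarrow U^\ast\oplus Fz
\]
be restriction to $\rH^\bullet_Q(\rB T^Q)=\rH^\bullet(Q)\otimes\rH^\bullet(\rB T^Q)$, followed by taking the coefficient of $t^{p-1}$. This map is $G_0$-equivariant.

\emph{Claim: if $\nu\in\rH^{2p}_Q(\rB T)$ restricts to $\Pi:=x_1\cdots x_p$ in $\rH^{2p}(\rB T)$, then $\rho(\nu)\in-z+U^\ast$.}

One such class $\nu_0$ is the top Chern class of the monomial representation of $T\rtimes Q$ with weights $x_1,\ldots,x_p$. Its restriction to $T^Q\times Q$ is
\[
 \prod_{i\in\bF_p}(z+it)=z^p-t^{p-1}z,
\]
so $\rho(\nu_0)=-z$. For any other $\nu$, the difference $\nu-\nu_0$ has positive filtration in the spectral sequence
\[
 \rH^a(Q,\,\Sym^j\cH)\Longrightarrow\rH_Q^{a+2j}(\rB T).
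\]
For $0<i<p$ the $F[Q]$-module $\Sym^iW^\ast$ is free. So for $a>0$ and $j<p$ the group $\rH^a(Q,\Sym^j\cH)$ equals $\rH^a(Q)\otimes\Sym^jU^\ast$. All its elements are represented by classes pulled back from $\rB Q\times\rB(U\otimes S^1)$. By induction along the filtration, $\nu-\nu_0$ is itself such a pull-back. Hence $\rho(\nu-\nu_0)\in U^\ast$, which proves the claim.

Now suppose that $\rR g_\ast F$ splits. Applying $\rH^{2p}(Q,-)$ to the inclusion of the summand $(\Sym^p\cH)[-2p]$, we obtain a $G_0$-equivariant section
\[
 \sigma\colon(\Sym^p\cH)^Q\longrightarrow\rH^{2p}_Q(\rB T)
\]
of the restriction map. Put $L=\rho\circ\sigma$. The transfer from the trivial group to $Q$ is natural in the coefficient complex. It vanishes for $C^\bullet(\rB T^Q,F)$, on which $Q$ acts trivially. Therefore $L$ vanishes on the image of the norm map of $\Sym^p\cH$.

The elementary symmetric polynomials in the $x_i$ of degrees $1,\ldots,p-1$ are norms. So $\gamma_\xi^\ast\Pi=\prod_i(x_i+\xi)$ is congruent to $\Pi+\xi^p$ modulo norms. Using the claim for $\nu=\sigma(\Pi)$, we find
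\begin{equation}\label{eq:retraction}
 L(\xi^p)=L(\gamma_\xi^\ast\Pi)-L(\Pi)=(\gamma_\xi^\ast-1)L(\Pi)=-\xi .
\end{equation}
Finally, choose a basis $\xi,\eta$ of $\Hom(U,\bZ)$, and let $h\in\SL(U)$ satisfy $h^\ast\xi=\xi$ and $h^\ast\eta=\eta+\xi$. Then $(h^\ast-1)^2$ vanishes on $U^\ast\oplus Fz$, whereas
\[
 (h^\ast-1)^2(\xi^{p-2}\eta^2)=2\xi^p.
\]
As $L$ is equivariant, $2L(\xi^p)=0$. This contradicts \eqref{eq:retraction}.
\end{proof}

\section{Splitting at the prime $2$}\label{sec:two}

\subsection{The obstruction class}

Let $V=\Lambda/2\Lambda$. Let $\tau$ be the involution of $V\otimes V$ that exchanges the factors, and $\Gamma^2V$ its space of invariants. We write $v^{[2]}=v\otimes v$ and $v\cdot w=v\otimes w+w\otimes v$. The image of $1+\tau$ is isomorphic to $\wedge^2V$, and there is an exact sequence
\begin{equation}\label{eq:alpha}
 0\longrightarrow\Gamma^2V\longrightarrow V\otimes V\xrightarrow{\,1+\tau\,}\Gamma^2V\longrightarrow V\longrightarrow0,
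\end{equation}
in which the last map sends $v^{[2]}$ to $v$. We denote its class by
\[
 \alpha\in\Ext^2_{\bF_2[G]}(V,\Gamma^2V)=\rH^2(G,M),\qquad M=\Hom(V,\Gamma^2V).
\]
Let $\alpha'\in\Ext^1_{\bF_2[G]}(V,\wedge^2V)$ be the class of the extension $\Gamma^2V$. By the long exact sequence, $\alpha$ vanishes if and only if $\alpha'$ lifts to $\Ext^1_{\bF_2[G]}(V,V\otimes V)$.

\begin{proposition}\label{prop:criterion}
Let $G$ be a subgroup of $\Aut\Lambda$.
\begin{enumerate}
\item If $\alpha=0$, then $\rR g_\ast\bZ_{(2)}$ splits.
\item If $-1\in G$ and $\rR g_\ast F$ splits for some field $F$ of characteristic $2$, then $\alpha=0$.
\end{enumerate}
\end{proposition}

The idea that such extension classes are governed by Frobenius on derived symmetric powers is Petrov's \cite{Petrov}. For the torus itself, the first extension class at $2$ is the Bockstein of $\alpha'$ up to duality, see \cite{Petrov} and \cite[\S1]{PS}. The latter paper also notes that $\alpha'$ vanishes in rank two.

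\begin{lemma}\label{lemma:frobenius}
Let $P$ be a model of $\rB T$ and $\bar P=P/2P$. In $\cD(\bF_2[G])$, the Frobenius map
\[
 \varphi\colon\bar P\longrightarrow\Sym^2\bar P,\quad x\mapsto x^2
\]
is isomorphic to the morphism $V[2]\to(\Gamma^2V)[4]$ defined by $\alpha$.
\end{lemma}

\begin{proof}
A model that is degreewise projective over $\bZ[G]$ maps to any other model by a weak equivalence. So by \S\ref{subsec:conventions} the statement is independent of the model. We take $P=\Lambda\otimes\tilde\bZ[S^2]$, where $S^2=\Delta^2/\partial\Delta^2$ and the tilde denotes reduced chains. Then $\Sym^2\bar P$ is the module of coinvariants
\[
 \big(V\otimes V\otimes\tilde\bF_2[S^2\wedge S^2]\big)_\tau .
\]
The map $\varphi$ is induced by the squaring map $V\to\Sym^2V$ and the diagonal $S^2\to S^2\wedge S^2$.

As a space with involution, $S^2\wedge S^2$ is obtained from the diagonal by attaching one free orbit of $3$-cells and one free orbit of $4$-cells. Its reduced chain complex is therefore equivariantly homotopy equivalent, relative to the diagonal, to the complex
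\[
 \bF_2[\bZ/2]\xrightarrow{\,1+\tau\,}\bF_2[\bZ/2]\longrightarrow\bF_2
\]
in degrees $4,3,2$. It follows that $\Sym^2\bar P$ is homotopy equivalent, naturally in $V$, to
\[
 V\otimes V\xrightarrow{\,1+\tau\,}V\otimes V\longrightarrow\Sym^2V,
\]
and that $\varphi$ becomes the squaring map into the last term. This complex is a resolution of $\Gamma^2V$. Its pull-back along $V\to\Sym^2V$ is \eqref{eq:alpha}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
(1) We lift Frobenius and apply the Artin--Hasse exponential. Choose a model $P$ that is degreewise projective over $\bZ[G]$. By Lemma \ref{lemma:frobenius} the chain map $P\to\Sym^2\bar P$, $x\mapsto x^2$ has a $\bZ[G]$-linear null-homotopy. By projectivity this homotopy lifts to a $\bZ[G]$-linear map $h$ with values in the normalized complex of $\Sym^2P$. The chain map $\partial h+h\partial$ corresponds to a simplicial $\bZ[G]$-linear map
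\[
 \psi\colon P\to\Sym^2P\quad\text{with}\quad\psi(x)\equiv x^2\pmod 2 .
\]
Consider the simplicial ring $\hat S=\prod_k(\Sym^kP\otimes\bZ_{(2)})$, and let $\hat S^+$ be its part of positive weight. The map $\psi$ extends to a ring endomorphism of $\hat S$ that doubles weights and satisfies $\psi(y)\equiv y^2\pmod2$ for all $y$. For a simplex $x$ of $P$ put
\[
 E(x)=\exp\Big(\sum_{n\geq0}2^{-n}\psi^n(x)\Big)\in\prod_k(\Sym^kP\otimes\bQ).
\]

The usual argument of Dieudonn\'e and Dwork shows that $E(x)\in\hat S$. Indeed, we have
\[
 \psi(E(x))=E(x)^2\exp(-2x),\qquad\exp(-2x)\in1+2\hat S^+.
\]
Let $k\geq1$. Let $E_k$ be the weight $k$ part of $E(x)$, and assume that the sum $y$ of the parts of lower weight is $2$-integral. Comparing the parts of weight $k$ in the identity gives $\psi(y)_k\equiv(y^2)_k+2E_k$ modulo $2\hat S$. Hence $E_k$ is $2$-integral.

Clearly $E(x+x')=E(x)E(x')$, and $E$ commutes with $G$ and with the simplicial operators. So $E$ defines an equivariant map of simplicial rings
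\[
 \bZ_{(2)}[P]\longrightarrow\hat S .
\]
Both homotopy rings are the divided power algebra on $\Lambda\otimes\bZ_{(2)}$, placed in degree $2$. For the source this is the Pontryagin ring of $\rB T$. For the target it is Quillen's d\'ecalage isomorphism \cite[I.4.3.2.1]{Illusie}, by which $\Sym^kP$ has the single homotopy group $\Gamma^k\Lambda$, in degree $2k$. Since $E(x)=1+x+\cdots$, our map is the identity on $\pi_2$. The divided power algebra is torsion-free, and rationally generated by $\pi_2$, so the map is the identity on all homotopy groups. Thus $C_\bullet(\rB T,\bZ_{(2)})$ is isomorphic to $\hat S$, which is split by its weights.

(2) Take $P=\Lambda\otimes\tilde\bZ[S^2]$, and let $I\subset\bZ[P]$ be the augmentation ideal. As $P$ is degreewise free, there is an exact sequence
\[
 0\longrightarrow\Sym^2P\otimes F\xrightarrow{\ i\ }(I/I^3)\otimes F\xrightarrow{\ q\ }P\otimes F\longrightarrow0 .
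\]
The complex $I\otimes F$ is that of reduced chains on $\rB T$, and $P\otimes F\simeq(\Lambda\otimes F)[2]$. So a splitting of $\rR g_\ast F$ gives a morphism $s$ in $\cD(F[G])$ with $qs=\id$. It follows that $i$ is a split monomorphism in $\cD(F[G])$.

Let $\iota$ denote the action of $-1\in G$. This element is central, so $\iota$ commutes with every morphism in $\cD(F[G])$. On $P\otimes F$ we have $1+\iota=0$. On $(I/I^3)\otimes F$ we have $1+\iota=i\varphi q$, where $\varphi$ is extended $F$-linearly, because
\[
 ([x]-1)+([-x]-1)=[-x]([x]-1)^2\equiv([x]-1)^2\pmod{I^3}.
\]
Therefore $i\varphi=i\varphi qs=(1+\iota)s=s(1+\iota)=0$, and so $\varphi=0$ in $\cD(F[G])$. By Lemma \ref{lemma:frobenius} the image of $\alpha$ in $\rH^2(G,M\otimes F)$ vanishes. Since $M$ is a direct summand of $M\otimes F$, we conclude that $\alpha=0$.
\end{proof}

\subsection{Ranks three and four}

\begin{proposition}\label{prop:three}
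If $d=3$ then $\alpha=0$.
\end{proposition}

\begin{proof}
The class $\alpha$ is pulled back from the finite group $\GL(V)$, so it suffices to show that it vanishes on a subgroup of odd index of $\GL(V)$. Let $X$ be a set with four elements, and identify $V$ with the kernel of the sum map $\bF_2[X]\to\bF_2$. The symmetric group of $X$ acts faithfully on $V$, and has index $168/24=7$ in $\GL(V)$. Over this subgroup we have the extension
\begin{equation}\label{eq:lift}
 0\longrightarrow V\otimes V\longrightarrow\bF_2[X]\otimes V\longrightarrow V\longrightarrow0.
\end{equation}
Consider the equivariant linear map $\bF_2[X]\otimes\bF_2[X]\to\Gamma^2V$ given on basis elements by $x\otimes y\mapsto(x+y)^{[2]}$. Its restriction to $\bF_2[X]\otimes V$ is compatible with the projections to $V$. Its restriction to $V\otimes V$ is $1+\tau$, as one sees by expanding the image of $(x+x')\otimes(y+y')$. So \eqref{eq:lift} lifts $\alpha'$.
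\end{proof}

\begin{proposition}\label{prop:four}
If $d=4$ and $G=\GL_4\bZ$ then $\alpha\neq0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the class of \eqref{eq:alpha} in $\rH^2(\GL(V),M)$ is non-zero.} Identify $V$ with the $\bF_2$-vector space underlying $Y=\bF_4e\oplus\bF_4w$. Let the additive group of $\bF_4$ act $\bF_4$-linearly by $[t]e=e+tw$ and $[t]w=w$. The sequence \eqref{eq:alpha} is defined functorially for vector spaces over $\bF_4$, provided its last term is replaced by the Frobenius twist, and it commutes with extension of scalars. As $Y$ is an equivariant direct summand of $V\otimes\bF_4$, it suffices to show that the sequence for $Y$ has non-zero class.

The element $\theta=\sum_tt^2[t]$ of the group algebra over $\bF_4$ has square zero. We restrict to the subalgebra $\bF_4[\theta]$. Since $\sum_t t^2=\sum_t t^4=0$ and $\sum_t t^3=1$, we have
\[
 \theta(e\otimes e)=e\otimes w+w\otimes e,\qquad\theta(e\otimes w)=w\otimes w.
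\]
So $Y\otimes Y$ is free over $\bF_4[\theta]$, hence injective, and $\Ext^1(Y^{(1)},Y\otimes Y)=0$. Moreover, $\theta$ acts as zero on $\wedge^2Y$ and on the twist $Y^{(1)}$, but not on $\Gamma^2Y$. So the class $\alpha'$ for $Y$ is non-zero and does not lift.

\emph{Step 2: the inflation map $\rH^2(\GL(V),M)\to\rH^2(G,M)$ is injective.} Let $G(2)$ be the kernel of the surjection $G\to\GL(V)$. By the five-term exact sequence it suffices to show that every $G$-equivariant homomorphism $f\colon G(2)\to M$ is zero.

For $v\in\Lambda$ and $\lambda\in\Hom(\Lambda,\bZ)$ with $\lambda(v)=1$, let $r_{v,\lambda}\in G(2)$ be the reflection $x\mapsto x-2\lambda(x)v$. We have
\begin{equation}\label{eq:reflections}
 r_{v,\lambda}\,r_{v',\lambda}(x)=x+2\lambda(x)(v-v').
\end{equation}
By the Euclidean algorithm, $G(2)$ is generated by diagonal matrices and squares of elementary matrices. So it is generated by the $r_{v,\lambda}$.

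Fix $(v,\lambda)$ and write $V=\bF_2v\oplus V'$, where $V'$ is the kernel of $\lambda$ on $V$. The reflection $r_{v,\lambda}$ commutes with $\GL(\ker\lambda)$, so the map $f(r_{v,\lambda})$ is $\GL(V')$-equivariant. Its target decomposes as
\[
 \Gamma^2V=\bF_2v^{[2]}\oplus v\cdot V'\oplus\Gamma^2V'.
\]
The last summand is an extension of $V'$ by $\wedge^2V'\cong(V')^\ast$, and both of these modules are non-trivial and absolutely simple. The stabilizer of a non-zero $w\in V'$ fixes no non-zero element of $(V')^\ast$. Hence $V'\not\cong(V')^\ast$. For the same reason an equivariant section of $\Gamma^2V'\to V'$ would have to be $w\mapsto w^{[2]}$, which is not additive. So there is no non-zero equivariant map $V\to\Gamma^2V'$, and
\[
 f(r_{v,\lambda})(x)=a\,\lambda(x)v^{[2]}+b\,v\cdot x
\]
for some $a,b\in\bF_2$. These constants do not depend on $(v,\lambda)$, because $G$ permutes such pairs transitively.

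Let $e_1,\ldots,e_4$ be a basis of $\Lambda$. Take $\lambda=e_1^\ast$, and let $v$ run over $e_1$, $e_1+e_2$, $e_1+e_3$ and $e_1+e_2+e_3$. By \eqref{eq:reflections} the four values $f(r_{v,\lambda})$ add up to zero. Since $\sum v=0$ and $\sum v^{[2]}=e_2\cdot e_3$ modulo $2$, we get $a=0$.

Finally, $-1$ is the product of the reflections $r_{e_i,e_i^\ast}$, so $f(-1)$ is the map $x\mapsto b\,(\sum_ie_i)\cdot x$. It is $G$-invariant, as $-1$ is central. The map $V\to M$ sending $v$ to $x\mapsto v\cdot x$ is injective and equivariant, and $V^G=0$. Hence $b=0$, and $f=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:split}}

(1) If $(d-2)!$ is not invertible in $A$, then $A$ has a residue field $F$ of characteristic $p$ with $p+2\leq d$. In rank $p+2$ the complex $\rR g_\ast F$ does not split. For odd $p$ this is Proposition \ref{prop:p-plus-two}, and for $p=2$ it follows from Propositions \ref{prop:criterion}(2) and \ref{prop:four}. By \S\ref{subsec:conventions}, the complex $\rR g_\ast A$ does not split for $\GL_d\bZ$.

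(2) If $d-1$ is not prime, then $(d-1)!$ and $(d-2)!$ have the same prime divisors, and we apply Theorem \ref{thm:formal}. It remains to show that $\rR g_\ast\bZ$ splits for $G=\GL_3\bZ$. We know that it splits over $\bZ[\frac12]$ by Theorem \ref{thm:formal}, and over $\bZ_{(2)}$ by Propositions \ref{prop:criterion}(1) and \ref{prop:three}.

Fix $k$. Let $\mathfrak a\subset\bZ$ be the ideal of those $m$ for which some morphism
\[
 C_\bullet(\rB T,\bZ)\longrightarrow(\Gamma^k\Lambda)[2k]
\]
in $\cD(\bZ[G])$ induces multiplication by $m$ on $\rH_{2k}(\rB T,\bZ)=\Gamma^k\Lambda$. For a subring $A$ of $\bQ$, the morphisms $C_\bullet(\rB T,A)\to(\Gamma^k\Lambda\otimes A)[2k]$ in $\cD(A[G])$ form the group
\[
 \rH^{2k}_G(\rB T,\,\Gamma^k\Lambda\otimes A)=\rH^{2k}_G(\rB T,\,\Gamma^k\Lambda)\otimes A.
\]
The equality holds because $\rB T$ is of finite type and the arithmetic group $G$ is of type $FP_\infty$ \cite[Ch.~VIII]{Brown}. Clearing denominators in the two splittings, we see that $\mathfrak a$ contains a power of $2$ and an odd number. So $\mathfrak a=\bZ$ for every $k$, and $C_\bullet(\rB T,\bZ)$ splits. \qed

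\end{document}
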